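\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\disc}{\mathrm{disc}}
\newcommand{\herdisc}{\mathrm{herdisc}}
\newcommand{\wdisc}{\mathrm{wdisc}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\lab}{\mathrm{lab}}
\DeclareMathOperator*{\avg}{avg}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\title{Weighted discrepancy is not bounded by hereditary discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
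Reis conjectured that multiplying the columns of a $0$-$1$ matrix by weights from $[0,1]$ cannot raise its discrepancy above a constant multiple of its hereditary discrepancy. We disprove this conjecture. We construct $n\times n$ matrices with $0$-$1$ entries for which the ratio is $\Omega((\log n)^{1/4})$, and real matrices with $n$ columns for which it is $\Omega(\sqrt{\log n})$. The ratio is always $O(\log n)$. In both constructions every weight lies within $2^{-\Omega(\sqrt{\log n})}$ of $1$.

As an application, we show that the additive error of rounding an unsplittable flow can grow by an unbounded factor when unit demands are slightly perturbed. We also refute a recent conjecture on matrices with two blocks of ones in each column.
\end{abstract}

\section{Introduction}

The discrepancy and the hereditary discrepancy of a matrix $A\in\R^{m\times n}$ are
\[
    \disc(A):=\min_{\chi\in\{-1,1\}^n}\|A\chi\|_\infty,
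    \qquad
    \herdisc(A):=\max_{S\subseteq[n]}\disc(A_S),
\]
where $A_S$ consists of the columns indexed by $S$. The second quantity governs the rounding of linear programs. By a theorem of Lov\'asz, Spencer and Vesztergombi~\cite{LSV}, for every $x\in[0,1]^n$ there is $y\in\{0,1\}^n$ with $\|A(x-y)\|_\infty\le\herdisc(A)$.

In routing and scheduling, $A$ is usually an incidence matrix, but the objects to be rounded have sizes. A request has a demand, and a job has a processing time. The matrix that must be rounded is then $A\,\diag(d)$, and the relevant parameter is the \emph{weighted discrepancy}
\[
    \wdisc(A):=\sup_{d\in[0,1]^n}\disc(A\,\diag(d)).
\]
Restricting $d$ to $\{0,1\}^n$ gives back $\herdisc(A)$. Reis~\cite{Reis} conjectured that intermediate weights are no worse than the extreme ones, up to a constant:
\begin{equation}\label{eq:conj}
    \wdisc(A)\le O(1)\cdot\herdisc(A)
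    \qquad\text{for every $0$-$1$ matrix $A$.}
\end{equation}
We follow the formulation of Cherniavskii, Kupavskii, Moiseev and Shekhovtsov~\cite{CKMS}, who pose a special case of it in their work on rounding with hard constraints.

The conjecture would turn any hereditary discrepancy bound for unit sizes into a bound for arbitrary sizes. It also agrees with the general tools of the subject. The hypotheses of the theorems of Beck and Fiala~\cite{BF}, Spencer~\cite{Spencer} and Banaszczyk~\cite{Ban}, and of the recently proved Koml\'os bound~\cite{GFL}, all survive when columns are shrunk. The determinant and volume lower bounds can only decrease. Our main result is that \eqref{eq:conj} is nevertheless false, even for weights very close to $1$.

\begin{theorem}\label{th:main}
There is a constant $c>0$ such that for every sufficiently large $n$ there are a nonzero matrix $A\in\{0,1\}^{n\times n}$ and weights $d\in[1-2^{-c\sqrt{\log n}},1]^n$ with
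\[
    \disc(A\,\diag(d))\ge c\,(\log n)^{1/4}\cdot\herdisc(A).
\]
\end{theorem}

The idea is to design the weighted matrix first. Its columns are the leaves of a tree, and a parity obstruction forces an error at every node. Errors on different levels add up. Removing the weights perturbs the columns slightly. If a set of columns meets most children of a node, then these perturbations can be accumulated to cancel the error at that node. If it misses many children, then the error may remain, but the set becomes sparser on the next level down. The total loss of density over all levels is at most $1$. Hence no set of unweighted columns pays for more than a constant number of levels, whereas the weighted matrix pays for all of them.

\subsection{Notation}
We write $[n]:=\{1,\ldots,n\}$ and $\Z_M:=\Z/M\Z$, and $\log$ is the binary logarithm. A \emph{coloring of $S$} is a vector with entries $\pm1$ on $S$ and $0$ elsewhere. The coordinatewise product of two vectors is $d\circ\chi$, and $\avg$ denotes the uniform average over a finite set. Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

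\subsection{Our results}

\begin{itemize}
    \item \textbf{The conjecture of Reis is false.} Theorem~\ref{th:main} gives square $0$-$1$ matrices with $\wdisc(A)/\herdisc(A)=\Omega((\log n)^{1/4})$.

    \item \textbf{Real matrices.} For real matrices with $n$ columns and no restriction on the number of rows, the ratio can be $\Omega(\sqrt{\log n})$ (Theorem~\ref{th:real}).

    \item \textbf{Mean-square discrepancy.} The separation persists when the maximum over the rows is replaced by a quadratic mean (Theorem~\ref{th:rms}). It is therefore not caused by a few exceptional rows.

    \item \textbf{Unsplittable flow.} For some systems of admissible paths, demands arbitrarily close to $1$ force an additive congestion error that is larger, by an unbounded factor, than the worst error for unit demands (Corollary~\ref{cor:flow}).

    \item \textbf{Two-block matrices.} Two blocks of consecutive ones per column already allow discrepancy $\Omega(\log n)$. This refutes a conjecture of~\cite{CKMS} (Proposition~\ref{prop:twoblock}).
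\end{itemize}

\subsection{Related discrepancy work}

The ratio that we study is at most logarithmic. Dadush, Nikolov, Talwar and Tomczak-Jaegermann~\cite{DNTT} proved that the volume lower bound
\[
    \max_{\varnothing\ne S\subseteq[n]}
    \mathrm{vol}\bigl(\{y\in\R^S:\|A_Sy\|_\infty\le1\}\bigr)^{-1/|S|}
\]
determines $\herdisc(A)$ within a factor $O(\log(2n))$. Shrinking columns does not increase this bound, so $\wdisc(A)\le O(\log(2n))\cdot\herdisc(A)$ for every real matrix.

The passage from unit to arbitrary sizes has been studied mostly for flows and assignments. Morell and Skutella~\cite{MS} conjectured that a single-source flow in an acyclic digraph can be made unsplittable with error at most the largest demand on each arc. For unit demands this follows from total unimodularity. Liu and Reis~\cite{LR} proved a special case by extending the chairman assignment theorem to weights. B\'erczi, Liu, Reis and Tarnawski~\cite{BLRT} disproved the conjecture in general, which shows that weights can cost a constant factor. We know of no earlier example in which $\wdisc(A)/\herdisc(A)$ is unbounded.

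Accumulating errors over the levels of a tree is a familiar device. It underlies the examples of Hoffman and of P\'alv\"olgyi that separate hereditary discrepancy from the determinant lower bound; see~\cite{Mat}. Parity on a tree drives the three-permutation lower bound of Newman, Neiman and Nikolov~\cite{NNN} and the mean-square lower bound of Franks~\cite{Franks}. Our lower bounds are of this kind. The new part of the argument is the upper bound: a small rescaling of the columns removes the accumulation for all subsets of columns.

\subsection{Structure of the paper}
Section~\ref{sec:tree} sets up the tree, proves a lemma that reduces its coloring to separate problems at the nodes, and treats real matrices. Section~\ref{sec:zeroone} proves Theorem~\ref{th:main}. Section~\ref{sec:flow} contains the application to flows, and Section~\ref{sec:twoblock} deals with two-block matrices. We list the remaining questions in Section~\ref{sec:conclusions}.

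\section{Discrepancy on a labelled tree}\label{sec:tree}

Both constructions use the same tree and the same weights. They differ in the labels and in the vectors attached to the leaves.

\subsection{The tree and the gluing lemma}

\paragraph{Leaves, classes and weights.}
Fix an integer $J\ge2$ and put $M:=9^J$. Let $\mathcal L$ be a finite set of \emph{labels}, each with a \emph{bit} $\beta(\ell)\in\{0,1\}$. Let $K$ be odd, and let $\lab:[K]\to\mathcal L$.

The set of \emph{leaves} is $X:=[K]^J$. For $0\le j\le J$, a \emph{node of level $j$} is the set of leaves with prescribed coordinates $x_{j+1},\ldots,x_J$. Let $\mathcal N_j$ be the family of these nodes. A node of level $j\ge1$ has $K$ \emph{children}, obtained by also prescribing $x_j$, and the label of such a child is $\lab(x_j)$. Every node has an odd number of leaves.

The \emph{class} and the \emph{weight} of a leaf $x$ are
\begin{equation}\label{eq:weights}
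    \kappa(x):=\sum_{j=1}^J\beta(\lab(x_j))\,3^{j-1},
    \qquad
    d_x:=\frac{M-3^J}{M-\kappa(x)}\in[1-3^{-J},1].
\end{equation}
There are at most $2^J$ classes. Let $\nu\in\mathcal N_j$ with $j\ge1$. The terms of $\kappa$ with index above $j$ have a common sum $\kappa_\nu$ on $\nu$, and the terms with index below $j$ add up to less than $3^{j-1}/2$. Thus, if two leaves of $\nu$ lie in children with bits $0$ and $1$, then their respective classes $\kappa_0,\kappa_1$ satisfy
\begin{equation}\label{eq:classes}
    \kappa_\nu\le\kappa_0<\kappa_1<\kappa_\nu+3^j/2,
    \qquad
    \kappa_1-\kappa_0>3^j/6 .
\end{equation}

\paragraph{Kinds and the norm.}
At a node $\nu\in\mathcal N_j$ with $j\ge1$, the \emph{kind} of a leaf $x\in\nu$ is the pair $(\lab(x_j),\kappa(x))$. There are at most $P:=2^J|\mathcal L|$ kinds. To every kind we attach a vector $v(\ell,\kappa)$ of norm at most $1$ in some normed space. For $y\in\R^X$ and $p\in\{1,2\}$, define
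\[
    V_\nu(y):=\sum_{x\in\nu}y_x\,v(\lab(x_j),\kappa(x)),
    \qquad
    \|y\|_{(p)}:=\Bigl(\sum_{j=1}^J\avg_{\nu\in\mathcal N_j}\|V_\nu(y)\|^p\Bigr)^{1/p}.
\]
The \emph{imbalance} of a kind under a coloring is the sum of the colors of the leaves of $\nu$ of that kind. The imbalances determine $V_\nu$.

We fix an integer $B\ge1$, which will bound the imbalances, and require that $\lab$ takes every value at least
\[
    Q:=\bigl(2^{J+1}J^2P^2B\bigr)^2
\]
times. Note that $Q$ depends on $J$, $\mathcal L$ and $B$, but not on $K$.

\paragraph{Occupied nodes.}
Let $S\subseteq X$. A node is \emph{occupied} if it meets $S$. For an occupied node $\nu$ of positive level, let $u(\nu)$ be the fraction of its children that are not occupied. For an unoccupied node put $u(\nu):=0$. If $\rho_j$ is the fraction of occupied nodes on level $j$, then
\begin{equation}\label{eq:telescope}
    \sum_{j=1}^J\avg_{\nu\in\mathcal N_j}u(\nu)
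    =\sum_{j=1}^J(\rho_j-\rho_{j-1})\le1 .
\end{equation}
A label is \emph{rich} at $\nu$ if at least half of the children of $\nu$ with this label are occupied, and \emph{poor} otherwise. A kind is \emph{abundant} at $\nu$ if $S\cap\nu$ has at least $B$ leaves of this kind. Since $Q/2^{J+1}\ge B$, every rich label belongs to some abundant kind. The imbalance of an abundant kind can be set to any integer in $[-B,B]$ of the correct parity, without affecting the other kinds.

The next lemma allows us to color each node as if the other levels did not exist.

\begin{lemma}\label{lem:glue}
Let $p\in\{1,2\}$, $a,b\ge0$ and $S\subseteq X$. Suppose that for every occupied node $\nu$ of positive level there is a coloring $\psi_\nu$ of $S\cap\nu$ such that all its imbalances at $\nu$ lie in $[-B,B]$ and
\[
    \|V_\nu(\psi_\nu)\|^p\le a+b\,u(\nu).
\]
Then $S$ has a coloring $\chi$ with $\|\chi\|_{(p)}\le(aJ+b)^{1/p}+1$.
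\end{lemma}

\begin{proof}
Put $\psi_\nu:=0$ for unoccupied nodes. We construct colorings $\chi^0,\ldots,\chi^J$ of $S$ such that, for $j\ge1$, the imbalances of $\chi^j$ and $\psi_\nu$ agree at every $\nu\in\mathcal N_j$. The coloring $\chi^0$ is arbitrary.

Suppose that $\chi^{j-1}$ is given, and fix $\nu\in\mathcal N_j$. Let $w_1,\ldots,w_K\in\R^P$ be the contributions of the children to the vector of imbalances at $\nu$. For $j=1$ we have $\|w_i\|_1\le1$. For $j\ge2$, the entries of $w_i$ are obtained from the imbalances at the $i$-th child by adding up kinds of the same class. In both cases $\|w_i\|_1\le PB$.

We use the vertex argument of Beck and Fiala~\cite{BF} and B\'ar\'any and Grinberg~\cite{BG}. A vertex of the nonempty polytope $\{s\in[-1,1]^K:\sum_is_iw_i=0\}$ has at most $P$ coordinates different from $\pm1$. Rounding each of them to a nearest sign gives $s\in\{-1,1\}^K$ with $\|\sum_is_iw_i\|_1\le P^2B$. Multiply $\chi^{j-1}$ by $s_i$ on the $i$-th child. The vector of imbalances at $\nu$ is now within $\ell_1$-distance $P^2B+PB\le2P^2B$ of that of $\psi_\nu$. Both come from colorings of $S\cap\nu$, so changing the colors of at most $P^2B$ single leaves makes them equal. Doing this at every $\nu\in\mathcal N_j$ gives $\chi^j$.

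Let $F_j$ be the seminorm defined like $\|\cdot\|_{(p)}$ using only levels $1,\ldots,j$, with $F_0:=0$. Reversing the colors of a whole child does not change $F_{j-1}$. The changes of single leaves form a vector $z$ with $\ell_1$-norm at most $2P^2B$ on each node of level $j$. Such a node contains at least $K$ nodes of any level $i<j$, and hence
\[
    \avg_{\nu'\in\mathcal N_i}\|V_{\nu'}(z)\|^p\le\frac{(2P^2B)^p}{K}
    \qquad(1\le i<j).
\]
Since $K\ge Q$, we get $F_{j-1}(z)\le2JP^2BK^{-1/p}\le1/J$. With $t_j:=\avg_{\nu\in\mathcal N_j}\|V_\nu(\psi_\nu)\|^p$, this gives
\[
    F_j(\chi^j)^p\le\bigl(F_{j-1}(\chi^{j-1})+1/J\bigr)^p+t_j .
\]
By induction and the triangle inequality in $\ell_p$, we have $F_j(\chi^j)\le(t_1+\cdots+t_j)^{1/p}+j/J$. Finally, $t_1+\cdots+t_J\le aJ+b$ by \eqref{eq:telescope}, so we may take $\chi:=\chi^J$.
\end{proof}

\subsection{Real matrices}

For real matrices the vectors $v(\ell,\kappa)$ can be numbers, and the problem at a node is easy.

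\begin{theorem}\label{th:real}
For every $J\ge2$ there are a real matrix $A$ with $2^{O(J^2)}$ columns and weights $d$ in $[1-3^{-J},1]$, taking at most $2^J$ values, such that
\[
    \herdisc(A)\le8,
    \qquad
    \disc(A\,\diag(d))\ge J/2 .
\]
In particular, there are matrices with $n$ columns and $\wdisc(A)/\herdisc(A)=\Omega(\sqrt{\log n})$.
\end{theorem}

\begin{proof}
Take $\mathcal L:=\{0,1\}$ with $\beta(\ell):=\ell$, and let $B:=M+1$ and $K:=2Q+1$. Use the two labels $Q$ and $Q+1$ times. Then $K=2^{O(J)}$ and $|X|=2^{O(J^2)}$. Put
\[
    v(\ell,\kappa):=1-\kappa/M\in(0,1].
\]
The seminorm $\|y\|_{(1)}$ is a sum of absolute values of linear forms. It therefore equals $\|Ay\|_\infty$ for the matrix $A$ whose rows are all signed sums of these forms.

For the weights \eqref{eq:weights} and any $\chi\in\{-1,1\}^X$, we have $V_\nu(d\circ\chi)=(1-3^{-J})\sum_{x\in\nu}\chi_x$. The last sum is odd, so $\|d\circ\chi\|_{(1)}\ge J/2$.

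Now fix $S\subseteq X$ and an occupied node $\nu$. Sort $S\cap\nu$ by class and color it alternately. Here the class determines the kind, so every imbalance is $0$ or $\pm1$. Moreover, $|V_\nu|\le1$, because $V_\nu$ is an alternating sum of a monotone sequence in $[0,1]$. If some label is poor, then $u(\nu)\ge Q/(2K)\ge1/6$, and we keep this coloring.

If both labels are rich, choose abundant kinds $(0,\kappa_0)$ and $(1,\kappa_1)$. Changing their imbalances by $2$ in opposite directions changes $V_\nu$ by $2(\kappa_1-\kappa_0)/M$, with a sign of our choice. By \eqref{eq:classes}, this step lies in $[2/M,3^{-J}]$. After at most $M/2$ steps towards zero we reach $|V_\nu|\le3^{-J}$, and the imbalances are at most $M+1$ in absolute value.

In both cases $|V_\nu|\le3^{-J}+6u(\nu)$. Lemma~\ref{lem:glue} gives a coloring of $S$ with $\|\chi\|_{(1)}\le J3^{-J}+6+1\le8$. For the last assertion, choose $J=\Theta(\sqrt{\log n})$ and add zero columns.
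\end{proof}

\section{Zero-one matrices}\label{sec:zeroone}

The previous construction uses real entries in two ways: to encode the perturbation $1-\kappa/M$, and to add up the levels. In Section~\ref{subsec:rms} we encode the perturbation by deleting a few ones from a long column, and we add up the levels in mean square. In Section~\ref{subsec:max} we convert a mean-square separation into a separation in the maximum norm.

\subsection{A separation in mean square}\label{subsec:rms}

For a matrix $A_0$ and a probability distribution $\pi$ on its rows, write
\[
    \|y\|_\pi:=\Bigl(\sum_r\pi_r\,(A_0y)_r^2\Bigr)^{1/2}.
\]

\begin{theorem}\label{th:rms}
For every odd $J\ge3$ there are a $0$-$1$ matrix $A_0$ with $N=2^{\Theta(J^2)}$ columns, a distribution $\pi$ on its rows, and weights $d\in[1-3^{-J},1]^N$ such that
\begin{enumerate}
    \item every $S\subseteq[N]$ has a coloring $\chi$ with $\|\chi\|_\pi=O(1)$;
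    \item $\|d\circ\chi\|_\pi\ge\sqrt J/4$ for every $\chi\in\{-1,1\}^N$.
\end{enumerate}
\end{theorem}

An integer row sum has a parity obstruction of its own, which no perturbation removes. We therefore superimpose $J$ copies of the obstruction, called types, so that the error at a node has order $\sqrt J$ per row. We also add columns that even out the entries of $V_\nu$ but are invisible to the lower bound.

\paragraph{The construction.}
The vectors $v(\ell,\kappa)$ have coordinates $(\mu,q)$, where $\mu\subseteq[J]$ and $q\in\Z_M\cup\{\ast\}$. The $M+1$ coordinates with the same $\mu$ form a \emph{block}. The norm $\|v\|$ is the quadratic mean of all coordinates. There are two families of labels.
\begin{itemize}
    \item An \emph{arc label} is a triple $(\tau,o,\epsilon)\in[J]\times\Z_M\times\{0,1\}$. It has \emph{type} $\tau$, \emph{offset} $o$ and bit $\epsilon$. The vector $v((\tau,o,\epsilon),\kappa)$ is the indicator of the coordinates $(\mu,q)$ with $\tau\in\mu$ and $q$ in the arc
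    \[
        \Z_M\setminus\{o,o+1,\ldots,o+\kappa-1\}.
    \]
    \item A \emph{transfer label} is a pair $(\mu,q)$ with $\mu\subseteq[J]$ and $q\in\Z_M$. Its bit is $0$. For every class, its vector is the indicator of the two coordinates $(\mu,q)$ and $(\mu,\ast)$.
\end{itemize}
Put $B:=60J$. Use every arc label $2^JQ$ times and every transfer label $2JQ$ times. Each family then accounts for $W:=2^{J+1}JMQ$ children. Use each of the labels $(\tau,0,0)$ one more time. Thus $K=2W+J$ is odd, $K\le3W$, and every type occurs on an odd number of children. Also $K=2^{\Theta(J)}$.

\begin{lemma}\label{lem:lower}
For every $\chi\in\{-1,1\}^X$ and every node $\nu$ of positive level, $\|V_\nu(d\circ\chi)\|^2\ge J/16$.
\end{lemma}

\begin{proof}
Write $V:=V_\nu(d\circ\chi)$. Let $c_\tau$ be the sum of $\chi$ over the children of $\nu$ of type $\tau$. This is an odd integer. Consider
\[
    L_\mu:=\sum_{q\in\Z_M}V(\mu,q)-V(\mu,\ast).
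\]
Leaves with transfer labels contribute nothing to $L_\mu$. A leaf $x$ of type $\tau\in\mu$ contributes $\chi_xd_x(M-\kappa(x))=\chi_x(M-3^J)$. Hence $L_\mu=(M-3^J)\sum_{\tau\in\mu}c_\tau$. Applying the Cauchy--Schwarz inequality in each block, we obtain
\[
    \|V\|^2
    \ge\avg_\mu\frac{L_\mu^2}{(M+1)^2}
    \ge\frac14\avg_\mu\Bigl(\sum_{\tau\in\mu}c_\tau\Bigr)^2
    =\frac1{16}\Bigl(\sum_\tau c_\tau^2+\Bigl(\sum_\tau c_\tau\Bigr)^2\Bigr)
    \ge\frac J{16}. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:local}
For every $S\subseteq X$ and every occupied node $\nu$ of level $j\ge1$, there is a coloring $\psi$ of $S\cap\nu$ with all imbalances in $[-B,B]$ and
\[
    \|V_\nu(\psi)\|^2=O\bigl(1+J\,u(\nu)\bigr).
\]
\end{lemma}

\begin{proof}
All leaves in this proof belong to $S\cap\nu$. We color them in three steps.

\emph{Step 1: a single type.}
Given a coloring of the leaves of type $\tau$, let $f_\tau:\Z_M\to\Z$ be the signed sum of the indicators of their arcs, and let $s_\tau:=\sum_qf_\tau(q)$.

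First pair up leaves of the same kind and give them opposite colors, until at most one leaf of each kind is left. Represent the arc of each remaining leaf by the interval $\{o+\kappa,\ldots,o+M-1\}\subseteq\{0,\ldots,2M-1\}$, where $0\le o<M$. Incidence matrices of intervals are totally unimodular. By the theorem of Ghouila-Houri~\cite{GH}, the intervals can be signed so that the sum at each point is $0$ or $\pm1$. Every residue modulo $M$ is represented by two points. Hence $|f_\tau|\le2$ and $|s_\tau|\le2M$, and all imbalances are $0$ or $\pm1$.

Call an offset $o$ \emph{good} for $\tau$ if both $(\tau,o,0)$ and $(\tau,o,1)$ are rich. Call $\tau$ \emph{good} if at least half of the offsets are good for it, and \emph{bad} otherwise. For a bad type we do nothing more.

Let $\tau$ be good. Since $3^j$ divides $M$, some residue class modulo $3^j$ contains at least $M/(2\cdot3^j)$ good offsets. For each such offset $o$, choose abundant kinds $((\tau,o,0),\kappa_0)$ and $((\tau,o,1),\kappa_1)$. Their arcs differ by
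\[
    I_o:=\{o+\kappa_0,\ldots,o+\kappa_1-1\}.
\]
By \eqref{eq:classes}, we have $3^j/6<|I_o|<3^j/2$ and $I_o\subseteq o+\kappa_\nu+\{0,\ldots,3^j-1\}$. In particular, the sets $I_o$ are pairwise disjoint. Changing the two imbalances by $2$ in opposite directions adds $\pm2\cdot\mathbf 1_{I_o}$ to $f_\tau$, with a sign of our choice. Allow up to $12$ such moves for each offset. Every move changes $s_\tau$ by less than $3^J$, and together they can change it by at least
\[
    12\cdot\frac{M}{2\cdot3^j}\cdot2\cdot\frac{3^j}{6}=2M .
\]
Moving towards zero, we therefore reach $|s_\tau|\le3^J$.

At the end of this step, every type satisfies $|f_\tau|\le26$, and all imbalances are at most $25$ in absolute value.

\emph{Step 2: combining the types.}
Multiply the coloring of type $\tau$ by $\sigma_\tau$, where $\sigma_1,\ldots,\sigma_J$ are independent uniform signs. The leaves with arc labels then contribute
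\[
    U(\mu,q):=\sum_{\tau\in\mu}\sigma_\tau f_\tau(q)
\]
to the coordinate $(\mu,q)$, and nothing to $(\mu,\ast)$. Let $\overline U_\mu:=\avg_qU(\mu,q)=\sum_{\tau\in\mu}\sigma_\tau s_\tau/M$, and let $\alpha$ be the fraction of bad types. Then
\begin{equation}\label{eq:U}
    |U(\mu,q)|\le26J,
    \qquad
    \E\,U(\mu,q)^2\le26^2J,
    \qquad
    \E\,\overline U_\mu^{\,2}\le4\alpha J+J9^{-J}\le4\alpha J+1 .
\end{equation}

\emph{Step 3: evening out a block.}
Fix $\mu$. List the leaves with labels $(\mu,q)$, $q\in\Z_M$, so that each label and each kind is contiguous, and color them alternately. Their imbalances are $0$ or $\pm1$, and they contribute $0$ or $\pm1$ to each coordinate of the block, including $(\mu,\ast)$.

Let $G$ be the set of $q$ for which the label $(\mu,q)$ is rich, and put $\gamma_\mu:=1-|G|/M$. We claim that the coloring can be arranged so that $V:=V_\nu(\psi)$ satisfies
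\begin{equation}\label{eq:block}
    \E\sum_{q\in\Z_M\cup\{\ast\}}V(\mu,q)^2
    =O\bigl(M(1+\alpha J+\gamma_\mu J)\bigr).
\end{equation}
If $\gamma_\mu>1/2$, this already holds by \eqref{eq:U}.

Suppose that $\gamma_\mu\le1/2$, and let $a:=\avg_{q\in G}U(\mu,q)$. The numbers $a-U(\mu,q)$, $q\in G$, add up to zero. We can therefore round them to even integers $z_q$, each with error at most $2$, that also add up to zero. For each $q\in G$, change the imbalance of one abundant kind with label $(\mu,q)$ by $z_q$. The new imbalance is at most $52J+3\le B$ in absolute value. The coordinate $(\mu,\ast)$ does not change, and so
\[
    |V(\mu,\ast)|\le1,
    \qquad
    |V(\mu,q)|\le
    \begin{cases}
        |a|+3,&q\in G,\\
        |U(\mu,q)|+1,&q\in\Z_M\setminus G.
    \end{cases}
\]
Since $|G|a=M\overline U_\mu-\sum_{q\notin G}U(\mu,q)$ and $|G|\ge M/2$, the Cauchy--Schwarz inequality gives
\[
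    |G|a^2\le4M\,\overline U_\mu^{\,2}+2\sum_{q\notin G}U(\mu,q)^2 .
\]
The set $G$ does not depend on the random signs. Taking expectations and using \eqref{eq:U} proves \eqref{eq:block}.

Now average \eqref{eq:block} over the blocks. For some choice of the signs we get $\|V\|^2=O(1+(\alpha+\gamma)J)$, where $\gamma:=\avg_\mu\gamma_\mu$ is the fraction of transfer labels that are poor. For a bad type, more than a quarter of its $2M$ labels are poor. For a poor label, more than half of its children are unoccupied. Hence $\nu$ has at least
\[
    \frac12\Bigl(\frac\alpha4+\gamma\Bigr)W\ge\frac{(\alpha+\gamma)K}{24}
\]
unoccupied children. Thus $\alpha+\gamma\le24u(\nu)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:rms}]
Let $A_0$ have one column for each leaf, and one row for each coordinate of each map $V_\nu$. Its entries are $0$ and $1$, and $N=K^J=2^{\Theta(J^2)}$. Let $\pi$ choose a uniform level in $[J]$, a uniform node on that level, and a uniform coordinate. Then $\|y\|_\pi=\|y\|_{(2)}/\sqrt J$.

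By Lemma~\ref{lem:local}, we may apply Lemma~\ref{lem:glue} with $p=2$, $a=O(1)$ and $b=O(J)$. Every $S$ thus has a coloring with $\|\chi\|_{(2)}=O(\sqrt J)$. On the other hand, Lemma~\ref{lem:lower} gives $\|d\circ\chi\|_{(2)}\ge J/4$ for every $\chi\in\{-1,1\}^X$.
\end{proof}

\subsection{From the mean square to the maximum}\label{subsec:max}

We now take many disjoint copies of the columns and form new rows by choosing one random row in each copy. The largest of polynomially many such sums behaves like a fixed multiple of the quadratic mean.

\begin{lemma}\label{lem:max}
Let $A_0$ be a $0$-$1$ matrix with $N$ columns, where $N$ is sufficiently large. Let $\pi$ be a distribution on its rows, let $d\in[0,1]^N$, and let $g,h\ge1$. Suppose that every $S\subseteq[N]$ has a coloring with $\|\chi\|_\pi\le h$, and that $\|d\circ\chi\|_\pi\ge g$ for all $\chi\in\{-1,1\}^N$. Then there are a nonzero $0$-$1$ matrix $A$ with $N^{O(1)}$ rows and columns, and a vector $d'$ consisting of copies of $d$, such that
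\[
    \disc(A\,\diag(d'))\ge\Omega(g/h)\cdot\herdisc(A).
\]
\end{lemma}

The proof uses the following result.

\begin{theorem}[Banaszczyk~\cite{Ban}]\label{th:ban}
Let $\mathcal K$ be a closed convex set in a Euclidean space with standard Gaussian measure at least $1/2$, and let $u_1,\ldots,u_T$ have Euclidean norm at most $1$. Then $\sum_i\xi_iu_i\in5\mathcal K$ for some $\xi\in\{-1,1\}^T$.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:max}]
Put
\[
    k:=\lceil\log N\rceil,\qquad s:=N^7,\qquad T:=ks,\qquad n:=NT,\qquad m:=144^kn .
\]
Then $m=N^{O(1)}$, so $\log m=O(k)$. The $n$ columns of $A$ form $T$ copies of $[N]$, and $d'$ equals $d$ on each copy. The $m$ rows are independent and random. Independently on each copy, a row is zero with probability $1/2$, and otherwise equals a row of $A_0$ drawn from $\pi$.

\emph{The weighted discrepancy.}
Fix $\chi\in\{-1,1\}^n$, and let $Y_i$ be the inner product of a random row with $d'\circ\chi$ on the $i$-th copy. The variables $Y_i$ are independent, $|Y_i|\le N$, and $\E Y_i^2\ge g^2/2$. Since $Y_i=0$ with probability at least $1/2$, we have $(\E Y_i)^2\le\E Y_i^2/2$, and so $\operatorname{Var}Y_i\ge g^2/4$.

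Split the copies into $k$ groups of size $s$. Let $Z$ be the sum of $Y_i-\E Y_i$ over one group, and let $\sigma^2$ be its variance. Then $\sigma^2\ge sg^2/4\ge N^2$, and
\[
    \E Z^4\le3\sigma^4+4N^2\sigma^2\le7\sigma^4 .
\]
By H\"older's inequality, $\E|Z|\ge\sigma^3/(\E Z^4)^{1/2}\ge\sigma/3$. Hence the positive and negative parts of $Z$ both have expectation at least $\sigma/6$. By the Paley--Zygmund inequality, each of the events $Z\ge\sigma/12$ and $Z\le-\sigma/12$ has probability at least $1/144$. In every group, take the event whose direction agrees with the sign of $\sum_{i=1}^T\E Y_i$. With probability at least $144^{-k}$ all these events occur, and then $|\sum_iY_i|\ge gk\sqrt s/24$.

The probability that this inequality fails for all $m$ rows is at most $e^{-n}$. By a union bound over $\chi$, with probability at least $1-(2/e)^n$ we have
\begin{equation}\label{eq:wlower}
    \disc(A\,\diag(d'))\ge gk\sqrt s/24 .
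\end{equation}

\emph{The hereditary discrepancy.}
For each $S\subseteq[n]$, fix in advance a coloring $\chi_S$ whose restriction to each copy has $\pi$-norm at most $h$. For a row $r$, let $y_r\in\R^T$ list its inner products with $\chi_S$ on the $T$ copies. Call $r$ \emph{heavy} for $S$ if $\|y_r\|_2^2>Th^2$. The squared entries of $y_r$ are independent, lie in $[0,N^2]$, and have mean at most $h^2/2$. By Hoeffding's inequality, a row is heavy with probability at most $e^{-T/(2N^4)}$. Since $m\le e^{T/(4N^4)}$ for large $N$, the probability that at least $4N^5$ rows are heavy for $S$ is at most
\[
    \bigl(me^{-T/(2N^4)}\bigr)^{4N^5}\le e^{-NT}=e^{-n}.
\]
By a union bound over $S$, we can fix $A$ so that \eqref{eq:wlower} holds and every $S$ has fewer than $4N^5$ heavy rows.

Given $S$, let $H$ be its set of heavy rows. We choose a sign $\xi_i$ for each copy and multiply $\chi_S$ by $\xi_i$ on that copy. Row $r$ then has value $\sum_i\xi_iy_{r,i}$. Define
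\[
    u_i:=\frac1{\sqrt2}\Bigl(e_i,\ \Bigl(\frac{y_{r,i}}{2N^{7/2}}\Bigr)_{r\in H}\Bigr)\in\R^T\times\R^H ,
\]
where $e_i$ is a standard basis vector. Then $\|u_i\|_2\le1$. The value of row $r$ equals $\langle w_r,\sum_i\xi_iu_i\rangle$, where
\[
    w_r:=\sqrt2\,(y_r,0)\quad\text{for }r\notin H,
    \qquad
    w_r:=2\sqrt2\,N^{7/2}(0,e_r)\quad\text{for }r\in H .
\]
In both cases $\|w_r\|_2\le3h\sqrt T$. By the Gaussian tail bound, the set
\[
    \mathcal K:=\bigl\{z:|\langle w_r,z\rangle|\le3h\sqrt{2T\ln(4m)}\ \text{ for all }r\bigr\}
\]
has Gaussian measure at least $1/2$. Theorem~\ref{th:ban} now gives
\[
    \herdisc(A)\le15h\sqrt{2T\ln(4m)}=O(hk\sqrt s).
\]
Together with \eqref{eq:wlower}, which also shows that $A\ne0$, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
For a large odd $J$, apply Lemma~\ref{lem:max} to the matrix from Theorem~\ref{th:rms}, with $g=\sqrt J/4$ and $h=O(1)$. We obtain a $0$-$1$ matrix with $2^{O(J^2)}$ rows and columns, and weights in $[1-3^{-J},1]$, for which the ratio is $\Omega(\sqrt J)$. Given $n$, choose an odd $J=\Theta(\sqrt{\log n})$ for which both dimensions are at most $n$. Add zero rows, and zero columns of weight $1$, to make the matrix $n\times n$.
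\end{proof}

\section{Unsplittable flow with nearly equal demands}\label{sec:flow}

We use the model of~\cite{CKMS}. In a directed multigraph, each request has a demand and a prescribed family of admissible paths. A fractional routing $x$ splits each demand among these paths, and an integral routing $y$ chooses one path per request. The load of an arc $e$ is denoted by $L_e$. Theorem~\ref{th:main} shows that a rounding guarantee for unit demands on a given path system does not carry over to other demands with a constant loss.

\begin{corollary}\label{cor:flow}
For every sufficiently large $n$ there are an acyclic digraph with $n$ requests, two admissible paths per request, and a number $h\ge1$, such that the following hold.
\begin{enumerate}
    \item With unit demands, every fractional routing $x$ can be rounded to an integral routing $y$ with $|L_e(y)-L_e(x)|\le h$ for all arcs $e$.
    \item For some demands in $[1-2^{-\Omega(\sqrt{\log n})},1]$ there is a fractional routing $x$ such that every integral routing $y$ has
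    \[
        \max_e\bigl(L_e(y)-L_e(x)\bigr)\ge\Omega\bigl((\log n)^{1/4}\bigr)\cdot h .
    \]
\end{enumerate}
\end{corollary}

\begin{proof}
Take $A$ and $d$ from Theorem~\ref{th:main}, and let $h:=\herdisc(A)\ge1$. Create vertex-disjoint arcs $e_i^+$ and $e_i^-$ for $i\in[n]$. Request $j$ has its own source and sink, and two paths $P_j^+$ and $P_j^-$. The path $P_j^\pm$ traverses the arcs $e_i^\pm$ with $A_{ij}=1$ in increasing order of $i$. All connections along it are made by arcs that no other admissible path uses.

Describe a routing by the fractions $x_j$ sent along $P_j^+$. With demand vector $\rho\in[0,1]^n$, passing from $x$ to $y$ changes the load of $e_i^\pm$ by $\pm(A\,\diag(\rho)(y-x))_i$, and the load of any other arc by at most $1$. The first claim follows from the rounding theorem of~\cite{LSV}. For the second, take $\rho=d$ and $x=\frac12\mathbf1$. Then $2(y-x)\in\{-1,1\}^n$, so the load of some arc grows by at least $\disc(A\,\diag(d))/2$.
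\end{proof}

\section{Two-block matrices}\label{sec:twoblock}

The same list of open problems in~\cite{CKMS} contains a conjecture without weights: a $0$-$1$ matrix whose ones form at most two consecutive blocks in each column has bounded discrepancy. It fails for a simple reason, as the three-permutation example can be written with two blocks.

\begin{proposition}\label{prop:twoblock}
For every power $n$ of $3$ there is $A\in\{0,1\}^{3n\times n}$ with at most two blocks of consecutive ones in each column and $\disc(A)=\Omega(\log n)$.
\end{proposition}

\begin{proof}
Newman, Neiman and Nikolov~\cite{NNN} constructed three permutations of $[n]$ whose $3n$ nonempty prefixes have discrepancy $\Omega(\log n)$. List the prefixes of the first permutation by increasing length, then those of the second by decreasing length, and then those of the third in either of these orders. Each element belongs to a final segment of the first list and to an initial segment of the second, and these two segments form one block. The third list contributes one more block.
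\end{proof}

\section{Conclusions and future directions}\label{sec:conclusions}

Our results leave the following questions open.

\begin{itemize}
    \item \textbf{The order of the ratio.} For real matrices with $n$ columns, the largest value of $\wdisc(A)/\herdisc(A)$ lies between $\Omega(\sqrt{\log n})$ and $O(\log n)$. For $0$-$1$ matrices our lower bound is $\Omega((\log n)^{1/4})$. What are the correct exponents, and do they agree?

    \item \textbf{Few distinct weights.} If the weights take $k$ values, then coloring the columns of each weight separately bounds the ratio by $k$. Theorem~\ref{th:real} gives the lower bound $\Omega(\log k)$. Is the ratio always $O(\log k)$?

    \item \textbf{Totally unimodular matrices.} The matrices in Theorem~\ref{th:main} are far from totally unimodular. We do not know whether totally unimodular matrices have bounded weighted discrepancy, and we do not settle the case of interval matrices raised in~\cite{CKMS}. Theorem~\ref{th:main} shows that a positive answer cannot come from a general comparison with hereditary discrepancy.
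\end{itemize}

\begin{thebibliography}{99}

\bibitem{Ban} W.~Banaszczyk. Balancing vectors and Gaussian measures of $n$-dimensional convex bodies. \emph{Random Structures \& Algorithms} 12 (1998), 351--360.

\bibitem{BG} I.~B\'ar\'any and V.~S.~Grinberg. On some combinatorial questions in finite-dimensional spaces. \emph{Linear Algebra and its Applications} 41 (1981), 1--9.

\bibitem{BF} J.~Beck and T.~Fiala. ``Integer-making'' theorems. \emph{Discrete Applied Mathematics} 3 (1981), 1--8.

\bibitem{BLRT} K.~B\'erczi, S.~Liu, V.~Reis and J.~Tarnawski. Weighted equitability and matroid-constrained discrepancy. arXiv:2608.13983, 2026.

\bibitem{CKMS} M.~Cherniavskii, A.~Kupavskii, S.~Moiseev and A.~Shekhovtsov. Approximation algorithms via discrepancy with hard constraints. arXiv preprint, October 2026.

\bibitem{DNTT} D.~Dadush, A.~Nikolov, K.~Talwar and N.~Tomczak-Jaegermann. Balancing vectors in any norm. In \emph{Proceedings of FOCS 2018}, 1--10.

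\bibitem{Franks} C.~Franks. A simplified disproof of Beck's three permutations conjecture and an application to root-mean-squared discrepancy. arXiv:1811.01102, 2018.

\bibitem{GH} A.~Ghouila-Houri. Caract\'erisation des matrices totalement unimodulaires. \emph{C.~R.~Acad.~Sci.~Paris} 254 (1962), 1192--1194.

\bibitem{GFL} S.~Guo, E.~X.~Fang and J.~Lu. Vector balancing via directional total variation. arXiv:2609.11189, 2026.

\bibitem{LR} S.~Liu and V.~Reis. Weighted chairman assignment and flow-time scheduling. arXiv:2511.18546, 2025.

\bibitem{LSV} L.~Lov\'asz, J.~Spencer and K.~Vesztergombi. Discrepancy of set-systems and matrices. \emph{European Journal of Combinatorics} 7 (1986), 151--160.

\bibitem{Mat} J.~Matou\v{s}ek. The determinant bound for discrepancy is almost tight. \emph{Proceedings of the American Mathematical Society} 141 (2013), 451--460.

\bibitem{MS} S.~Morell and M.~Skutella. Single source unsplittable flows with arc-wise lower and upper bounds. \emph{Mathematical Programming} 192 (2022), 477--496.

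\bibitem{NNN} A.~Newman, O.~Neiman and A.~Nikolov. Beck's three permutations conjecture: a counterexample and some consequences. In \emph{Proceedings of FOCS 2012}, 253--262.

\bibitem{Reis} V.~Reis. \emph{Vector Balancing and Integer Programming}. PhD thesis, University of Washington, 2023.

\bibitem{Spencer} J.~Spencer. Six standard deviations suffice. \emph{Transactions of the American Mathematical Society} 289 (1985), 679--706.

\end{thebibliography}

\end{document}
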